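\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title[Arbitrary kernels and vanishing diffusion]{The local limit of the kinetic Cahn-Hilliard model: arbitrary kernels and vanishing diffusion}
\author{Claude}
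\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic derivation of the degenerate Cahn-Hilliard equation passes through a nonlocal equation. Its local limit was established by Elbar, Perthame and Skrzeczkowski in the presence of linear diffusion and under a structural condition on the kernel. We prove that the limit holds for every even integrable kernel of mass one, in every dimension, with no condition of sign, smoothness or decay. On the whole space we also remove the diffusion, for a class of kernels containing theirs, and so obtain the thin-film equation. For a fixed initial condition, the convergence is strong in $L^1$, uniformly in time. On the torus, oscillating data can produce a wrong limit when the diffusion is too weak, and we identify the sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the limit $\eps\to0$ in
\begin{equation}\label{eq:nonlocal}
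\p_t\rho_\eps-\nu_\eps\Delta\rho_\eps+\DIV(\rho_\eps\nabla\Delta(\rho_\eps\ast\omega_\eps\ast\omega_\eps))=0,
\end{equation}
where $\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$, $0<\eps\le1$, and the coefficients $\nu_\eps\geq0$ converge to some $\nu\in[0,\infty)$. For $\nu_\eps=1$, the equation comes from the hydrodynamic limit of a Vlasov model \cite{TN,EMPS}. For $\nu_\eps=0$, it is the mean-field equation of a deterministic particle system. The expected limit is
\begin{equation}\label{eq:local}
\p_t\rho-\nu\Delta\rho+\DIV(\rho\nabla\Delta\rho)=0,
\end{equation}
a degenerate Cahn-Hilliard equation if $\nu>0$ and the thin-film equation if $\nu=0$.

Elbar, Perthame and Skrzeczkowski \cite{EPS} proved convergence of a subsequence in $L^p(0,T;L^1(\R^d))$, $p<\infty$, when $\nu_\eps=1$ and $\omega$ is a smooth even probability density such that
\begin{equation}\label{eq:EPS}
(|x|+|x|^2)|\nabla\omega|\le C\,\omega\ast f\ \text{ for some }0\le f\in L^1(\R^d),\qquad \lim_{|x|\to\infty}|x|^d\omega(x)=0.
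\end{equation}
For $d=2$, they replaced \eqref{eq:EPS} with $|x|\omega\in L^1$ and $|x|\nabla\omega\in L^2$. Their argument is a commutator estimate: \eqref{eq:EPS} bounds the commutator, and the compactness given by the diffusion identifies its limit. We show that either one of these two ingredients can be dispensed with.

By a \emph{kernel} we mean a real even tempered distribution $\omega$ whose Fourier transform $m=\widehat\omega$ is bounded and continuous, with $m(0)=1$; our convention is $\widehat f(\xi)=\int fe^{-ix\cdot\xi}\diff x$. Every even integrable function of mass one is a kernel, and so is every even finite signed measure of mass one. When $\nu>0$, nothing else is needed. When $\nu=0$, we use the following condition, where
$$
Q_k=k+[0,1]^d,\qquad \|\psi\|_W^2=\sum_{k\in\Z^d}\sup_{Q_k}|\psi|^2 .
$$

\begin{Ass}\label{ass}
The function $m$ is $C^1$, and there are $C>0$ and $\psi\ge0$ with $\|\psi\|_W<\infty$ such that
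\begin{equation}\label{eq:ass}
|\nabla m(\eta)|\le C|m(\eta)|+\frac{\psi(\eta)}{1+|\eta|}\qquad\text{for all }\eta\in\R^d.
\end{equation}
\end{Ass}

All kernels satisfying \eqref{eq:EPS} belong to this class. So do Bessel kernels, Schwartz kernels and compactly supported $H^1$ kernels, whatever their sign; see Section~\ref{sect:kernels}.

The initial conditions may depend on $\eps$. We suppose that $\rho_\eps^0\ge0$ and
\begin{equation}\label{eq:data}
\sup_\eps\int\Big[(1+|x|^2+|\log\rho_\eps^0|)\rho_\eps^0+|\nabla\rho^0_\eps\ast\omega_\eps|^2\Big]\diff x<\infty,\qquad \rho_\eps^0\weak\rho^0\ \text{ in }L^1.
\end{equation}
This includes the setting of \cite{EPS}, where $\rho_\eps^0=\rho^0\in L^1\cap H^1$ has finite second moment and finite entropy $\Phi[\rho^0]=\int\rho^0\log\rho^0\diff x$. Solutions of \eqref{eq:nonlocal} are understood as in Definition~\ref{def:sol}. A weak solution of \eqref{eq:local} is a nonnegative $\rho\in L^\infty(0,T;L^1\cap H^1)\cap L^2(0,T;H^2)$ such that
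$$
\int_0^T\!\!\int\big[\rho\,\p_t\varphi+\nu\rho\,\Delta\varphi-\Delta\rho\,\DIV(\rho\nabla\varphi)\big]\diff x\diff t+\int\rho^0\varphi(0,\cdot)\diff x=0
$$
for all smooth compactly supported $\varphi$ vanishing near $t=T$.

\begin{thm}\label{thm:main}
Consider \eqref{eq:nonlocal} on $\R^d$, $d\ge1$, with initial conditions satisfying \eqref{eq:data}. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\nu_\eps,\nu>0$, and $\omega$ is an arbitrary kernel;
\item $\nu_\eps,\nu\geq0$, and $\omega$ is a kernel satisfying Assumption~\ref{ass}.
\end{enumerate}
Then \eqref{eq:nonlocal} has a solution for each $\eps$. Every sequence of solutions with $\eps\to0$ has a subsequence such that $\rho_\eps(t)\weak\rho(t)$ in $L^1$ for all $t\in[0,T]$, where $\rho$ is a weak solution of \eqref{eq:local}. If moreover $\Phi[\rho_\eps^0]\to\Phi[\rho^0]$, in particular if $\rho_\eps^0=\rho^0$, then
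\begin{equation}\label{eq:strong}
\rho_\eps\to\rho\ \text{ in }L^1\text{ uniformly on }[0,T],\qquad \rho_\eps\ast\omega_\eps\to\rho\ \text{ in }L^2(0,T;H^2).
\end{equation}
\end{thm}

The theorem extends to the systems studied in \cite{EPS}, see Theorem~\ref{thm:system}.

The proof of (i) uses no commutator. Instead we truncate the chemical potential and pass to the limit directly in the flux. Truncation is a classical tool for such purposes, see for instance \cite{BM}; in the appendix of \cite{EPS} it is applied to the density.

In case (ii), $\rho_\eps$ may oscillate at frequencies $\eta/\eps$ with $m(\eta)=0$. Such oscillations are invisible in $\rho_\eps\ast\omega_\eps$, but the commutator sees them when $\nabla m(\eta)\neq0$. We exclude them by showing that the Fourier transform of a density with bounded moments cannot concentrate near the simple zeros of $m(\eps\,\cdot)$. This is an elementary form of the principle behind the estimates of Agmon and H\"ormander \cite{AH} for operators with simple characteristics. It has no counterpart on $\T^d=(\R/2\pi\Z)^d$, and there the result is indeed different.

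\begin{thm}\label{thm:torus}
Consider \eqref{eq:nonlocal} on $\T^d$, and omit the weight $|x|^2$ in \eqref{eq:data}.
\begin{enumerate}[label=(\alph*)]
\item The conclusions of Theorem~\ref{thm:main} hold in case (i). They hold in case (ii) if, in addition, $\nu_\eps/\eps^2\to\infty$ or $\nabla m=0$ on $\{m=0\}$.
\item Let $d=1$ and $\eps=1/N$, $N\in\mathbb N$. There are a kernel satisfying Assumption~\ref{ass} and smooth positive initial conditions satisfying \eqref{eq:data} with the following property. Whenever $\nu_\eps=O(\eps^2)$, there is a sequence of solutions of \eqref{eq:nonlocal} none of whose weak limit points is a weak solution of \eqref{eq:local}.
\end{enumerate}
\end{thm}

Thus, on the torus, the condition $\nu_\eps\gg\eps^2$ is sharp. The example in (b) uses oscillating data and a signed kernel. We do not know whether Assumption~\ref{ass} can be dropped on $\R^d$ when $\nu=0$.

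\medskip

Limits of this kind were first studied for the porous medium equation by Lions and Mas-Gallic \cite{LMG}; see \cite{BE,CEW,DHPP} for systems and other nonlinearities. No linear diffusion is needed there, because the commutator carries one derivative less. The degenerate Giacomin-Lebowitz model was treated in \cite{ES}, where the estimates bear on the density itself. Besides \cite{EPS}, the closest work to ours is that of Elbar and Fern\'andez-Jim\'enez \cite{EFJ}. They obtained a deterministic particle approximation of $\p_t\rho+\DIV(\rho\nabla\Delta\rho)+\Delta\rho^2=0$ on the torus, using three mollifiers at separated scales and an artificial nonlinear viscosity which vanishes slowly.

For the thin-film equation on $\R^d$, Theorem~\ref{thm:main} shows that one mollifier and no viscosity suffice. Indeed, let $\omega\in H^3$ satisfy Assumption~\ref{ass}, let $\nu_\eps=0$, and let $\rho^0_\eps=\rho^0$ have mass one. Denote by $\rho^N$ the empirical measure of
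$$
X_i'=\frac1N\sum_{j=1}^N\nabla\Delta(\omega_\eps\ast\omega_\eps)(X_i-X_j),\qquad i=1,\dots,N.
$$
The interaction force has Lipschitz constant $C\eps^{-d-4}$, so Dobrushin's estimate \cite{Dob} in the Wasserstein distance reads
$$
W_1(\rho^N(t),\rho_\eps(t))\le e^{CT\eps^{-d-4}}\,W_1(\rho^N(0),\rho^0).
$$
If $N=N(\eps)$ and the initial positions make the right-hand side tend to zero, then a subsequence of $\rho^N$ converges to a weak solution of the thin-film equation.

\medskip

Section~\ref{sect:kernels} gives examples of kernels. Section~\ref{sect:estimates} contains the definition of solutions and the uniform bounds. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and extended to systems in Section~\ref{sect:system}. Theorem~\ref{thm:torus} is proved in Appendix~\ref{app:torus}.

\section{Examples of kernels satisfying Assumption \ref{ass}}\label{sect:kernels}

The Bessel kernels, $m(\eta)=(1+|\eta|^2)^{-s/2}$ with $s>0$, satisfy \eqref{eq:ass} with $\psi=0$. The next criterion covers Schwartz kernels and compactly supported $H^1$ kernels.

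\begin{lem}\label{lem:amalgam}
Let $\omega\in H^1_{\rm loc}$ be a kernel such that $(1+|x|)\omega\in L^1$ and $\sum_k\||x|\nabla\omega\|_{L^2(Q_k)}<\infty$. Then Assumption~\ref{ass} holds.
\end{lem}
\begin{proof}
The function $m$ is $C^1$ with bounded gradient, and
$$
\eta_i\p_jm=-\delta_{ij}m-\widehat{g_{ij}},\qquad g_{ij}=x_j\p_i\omega .
$$
So \eqref{eq:ass} holds with $\psi=C(\one_{|\eta|\le1}+\sum_{i,j}|\widehat{g_{ij}}|)$. If $g\in L^2$ is supported in $Q_0$, the Sobolev inequality on each cube and Plancherel's theorem give $\|\widehat g\|_W\le C\|\widehat g\|_{H^d}\le C\|g\|_{L^2}$. Translating $g$ does not change $|\widehat g|$. Therefore $\|\widehat{g_{ij}}\|_W\le C\sum_k\|g_{ij}\|_{L^2(Q_k)}<\infty$.
\end{proof}

\begin{lem}\label{lem:EPS}
A smooth even probability density satisfying \eqref{eq:EPS} satisfies Assumption~\ref{ass}.
\end{lem}
\begin{proof}
By \eqref{eq:EPS}, $|x|^2\nabla\omega\in L^1$. Since $\omega(x)\le\int_1^\infty|x||\nabla\omega(sx)|\diff s$, we get $|x|\omega\in L^1$.

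The sequence $M_k=\sup_{Q_k}\omega$ is bounded. Splitting the convolution into cubes gives $\sup_{Q_k}\omega\ast f\le(F\ast M)_k$ for some nonnegative $F\in\ell^1(\Z^d)$. For large $|k|$,
$$
M_k\le\int_{Q_k}\omega\diff x+\sqrt d\,\sup_{Q_k}|\nabla\omega|\le\int_{Q_k}\omega\diff x+\frac{C}{|k|^2}(F\ast M)_k .
$$
Hence $M\le A+\theta F\ast M$ with $A\in\ell^1$ and $\theta\|F\|_{\ell^1}\le1/2$. Iterating this inequality and using $M\in\ell^\infty$, we find $M\in\ell^1$. Then $\sum_k\sup_{Q_k}|x||\nabla\omega|\le C\|F\ast M\|_{\ell^1}<\infty$, and Lemma~\ref{lem:amalgam} applies.
\end{proof}

\section{Uniform estimates and compactness}\label{sect:estimates}

Let $\Omega_T=(0,T)\times\R^d$, and let $\|\cdot\|_p$ be the $L^p$ norm in space. Convolution with $\omega_\eps$ means multiplication of the Fourier transform by $m(\eps\xi)$. We set
$$
u=\rho\ast\omega_\eps,\qquad \mu=-\Delta u\ast\omega_\eps .
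$$
Formally, \eqref{eq:nonlocal} is the equation
\begin{equation}\label{eq:cont}
\p_t\rho=\nu_\eps\Delta\rho+\DIV(\sqrt\rho\,G)
\end{equation}
with $G=\sqrt\rho\,\nabla\mu$. For a rough kernel, the last identity has to be integrated by parts. Let $\mathcal V$ be the space of real vector fields $V$ with $\widehat V\in C_c^\infty$.

\begin{Def}\label{def:sol}
A solution of \eqref{eq:nonlocal} is a weakly continuous curve $\rho:[0,T]\to L^1$ with $\rho\geq0$ and $\rho(0)=\rho^0_\eps$, together with a field $G\in L^2(\Omega_T)$, having the following properties. The integral $\int(|x|^2+|\log\rho|)\rho\diff x$ is bounded in time, $u\in L^2(0,T;H^2)$, equation \eqref{eq:cont} holds in distributions, and for all $t\in[0,T]$
\begin{align}
&\frac12\|\nabla u(t)\|_2^2+\int_0^t\big(\nu_\eps\|\Delta u\|_2^2+\|G\|_2^2\big)\diff s\le\frac12\|\nabla u(0)\|_2^2,\label{eq:energy}\\
&\Phi[\rho(t)]+\int_0^t\big(4\nu_\eps\|\nabla\sqrt\rho\|_2^2+\|\Delta u\|_2^2\big)\diff s\le\Phi[\rho(0)],\label{eq:entropy}
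\end{align}
the terms with $\nu_\eps$ being absent if $\nu_\eps=0$. If $\nu_\eps>0$, we require
\begin{equation}\label{eq:F1}
\nabla(\sqrt\rho\,\mu)=\mu\nabla\sqrt\rho+G\qquad\text{in distributions.}
\end{equation}
If Assumption~\ref{ass} holds, we require that for all $V\in\mathcal V$ and a.e.\ $t$
\begin{equation}\label{eq:F2}
\int\sqrt\rho\,G\cdot V\diff x=\int\Delta u\,\DIV((\rho V)\ast\omega_\eps)\diff x .
\end{equation}
\end{Def}

The right-hand side of \eqref{eq:F2} is well defined by \eqref{eq:mink}--\eqref{eq:D} below. The formulation \eqref{eq:F1} is the customary one for fluids with degenerate viscosity, see e.g.\ \cite{LVV}. If $\omega\in H^1$, as is the case under \eqref{eq:EPS}, then $\mu(t)\in C^1_b$ for a.e.\ $t$. In that case \eqref{eq:F1} and \eqref{eq:F2} follow from the pointwise identity $G=\sqrt\rho\,\nabla\mu$, by the product rule and Fubini's theorem. The solutions considered in \cite{EPS} are therefore covered.

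If $\omega\in H^3$, the potential $-\Delta\omega_\eps\ast\omega_\eps$ is in $C_b^4$. Then \eqref{eq:nonlocal} is a McKean-Vlasov equation with bounded $C^3$ drift. It is classical that it has a unique solution for any $\nu_\eps\geq0$, and that \eqref{eq:energy}--\eqref{eq:entropy} hold with equality. Existence for other kernels will follow by approximation. For this reason we state the compactness result for a general sequence of symbols. The bounds are obtained as in \cite{EPS}.

\begin{proposition}\label{prop:bounds}
Let $m_n$ be real, even, uniformly bounded functions converging pointwise to $m_\infty$, and let $\nu_n\to\nu$. Let $(\rho_n,G_n)$ be solutions with $(m_n,\nu_n)$ in place of $(m(\eps\,\cdot),\nu_\eps)$, whose initial conditions satisfy \eqref{eq:data}. Then the following are bounded uniformly in $n$:
\begin{enumerate}[label=(\Alph*)]
\item $(1+|x|^2+|\log\rho_n|)\rho_n$ in $L^\infty(0,T;L^1)$,\label{bA}
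\item $u_n$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$,\label{bB}
\item $G_n$, $\mu_n$ and $\sqrt{\nu_n}\,\nabla\sqrt{\rho_n}$ in $L^2(\Omega_T)$.\label{bC}
\end{enumerate}
There are a subsequence, a weakly continuous $\rho$, and $G\in L^2(\Omega_T)$ vanishing on $\{\rho=0\}$, such that, with $u$ and $\mu$ defined from $\rho$ and $m_\infty$,
\begin{align}
&\rho_n(t_n)\weak\rho(t)\ \text{ in }L^1\ \text{ whenever }t_n\to t,\label{c1}\\
&u_n\to u\ \text{ in }L^2(0,T;H^1),\qquad \Delta u_n\weak\Delta u,\quad\mu_n\weak\mu\ \text{ in }L^2(\Omega_T),\label{c2}\\
&\sqrt{\rho_n}\,G_n\weak\sqrt\rho\,G\ \text{ in }L^1(\Omega_T),\qquad\int_0^t\|G\|_2^2\diff s\le\liminf_n\int_0^t\|G_n\|_2^2\diff s,\label{c3}\\
&\sqrt{\rho_n}\to\sqrt\rho\ \text{ in }L^2(\Omega_T)\quad\text{if }\nu>0.\label{c4}
\end{align}
In particular, $\p_t\rho=\nu\Delta\rho+\DIV(\sqrt\rho\,G)$ and $\rho(0)=\rho^0$.
\end{proposition}

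\begin{proof}
Mass is conserved, and \eqref{eq:energy} bounds $\nabla u_n$ and $G_n$. Since $|\widehat{u_n}|\le C$, it also bounds $u_n(t)$ in $H^1$. Testing \eqref{eq:cont} with cut-offs of $|x|^2$ gives
$$
\int|x|^2\rho_n(t)\diff x\le C+2\int_0^t\|G_n\|_2\Big(\int|x|^2\rho_n\diff x\Big)^{1/2}\diff s,
$$
so the second moments are bounded. They control the negative part of $\rho_n\log\rho_n$, and \eqref{eq:entropy} yields the remaining bounds.

By \ref{bA} and the Dunford-Pettis theorem, all $\rho_n(t)$ lie in a weakly compact subset of $L^1$. By \eqref{eq:cont}, the functions $t\mapsto\int\rho_n\varphi\diff x$ are equicontinuous for each $\varphi\in C_c^\infty$. The Arzel\`a-Ascoli theorem gives \eqref{c1}. Consequently $\widehat{u_n}\to\widehat u$ pointwise and boundedly. Together with \ref{bB}, this gives the first two convergences in \eqref{c2}. The third follows because the multipliers $m_n$ converge strongly as self-adjoint operators on $L^2$.

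For every bounded field $V$,
$$
\int_0^t\!\!\int|\sqrt{\rho_n}\,G_n\cdot V|\le\Big(\int_0^t\|G_n\|_2^2\Big)^{1/2}\Big(\int_0^t\!\!\int\rho_n|V|^2\Big)^{1/2}.
$$
Hence the fluxes are uniformly integrable and tight. Passing to the limit and applying the Riesz theorem in $L^2(\rho\diff x\diff t)$, we obtain \eqref{c3}.

If $\nu>0$, then $\nabla\rho_n$ is bounded in $L^2(0,T;L^1)$. Mollification at scale $\sigma$ therefore changes $\rho_n$ by at most $C\sigma$ in $L^1(\Omega_T)$. For fixed $\sigma$, the mollified sequence converges in $L^1(\Omega_T)$ by \eqref{c1} and Scheff\'e's lemma. So $\rho_n\to\rho$ in $L^1(\Omega_T)$, which implies \eqref{c4}.
\end{proof}

\section{The proof of the main result}\label{sect:proof}

We apply Proposition~\ref{prop:bounds} to $m_n=m(\eps_n\,\cdot)$ and $m_\infty=1$, so that $u=\rho$ and $\mu=-\Delta\rho$. To see that $\rho$ is a weak solution of \eqref{eq:local}, it suffices to prove
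\begin{equation}\label{eq:target}
\sqrt\rho\,G=\nabla(\rho\mu)-\mu\nabla\rho\qquad\text{in distributions.}
\end{equation}
We do so in the first two subsections. The last two prove \eqref{eq:strong} and the existence of solutions.

\subsection{Arbitrary kernels}
The kernel does not appear in the following lemma. Note that both factors of $\mu_n\nabla a_n$ converge only weakly.

\begin{lem}\label{lem:closure}
Let $0\le a_n\to a$ in $L^2(\Omega_T)$, with $\nabla a_n$ bounded in $L^2(\Omega_T)$. Let $\mu_n\weak\mu$ and $G_n\weak\overline G$ in $L^2(\Omega_T)$, and suppose that $\nabla(a_n\mu_n)=\mu_n\nabla a_n+G_n$. Then
\begin{equation}\label{eq:closure1}
\nabla(a\mu)=\mu\nabla a+\one_{a>0}\,\overline G.
\end{equation}
If moreover $a^2\in L^2(0,T;H^1)$, then
\begin{equation}\label{eq:closure2}
a\overline G=\nabla(a^2\mu)-\mu\nabla(a^2).
\end{equation}
\end{lem}

\begin{proof}
For $k\in\mathbb N$, let $T_k(s)=\max(\min(s,k),-k)$. For a.e.\ $t$, both $a_n\mu_n$ and $a_n$ are in $W^{1,1}_{\rm loc}$, and hence so is
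$$
b_n:=a_nT_k(\mu_n)=\max\big(\min(a_n\mu_n,ka_n),-ka_n\big).
$$
The gradients of two Sobolev functions agree a.e.\ on the set where the functions agree. Therefore
$$
\nabla b_n=T_k(\mu_n)\nabla a_n+G_n^k,\qquad G_n^k:=\one_{|\mu_n|<k}\,G_n,
$$
and $b_n$ is bounded in $L^2(0,T;H^1)$ for fixed $k$. After a diagonal extraction, $T_k(\mu_n)\weak\mu^k$ and $G_n^k\weak G^k$ in $L^2(\Omega_T)$ for all $k$. Then $b_n\weak b:=a\mu^k$ in $L^2(0,T;H^1)$. Now
$$
a_nG_n^k=a_n\nabla b_n-b_n\nabla a_n=2a_n\nabla b_n-\nabla(a_nb_n).
$$
In the first and the last expression, every product contains the strongly convergent factor $a_n$. Thus
$$
aG^k=2a\nabla b-\nabla(ab)=a\nabla b-b\nabla a .
$$
Since $\nabla a=\nabla b=0$ a.e.\ on $\{a=0\}$, this gives
\begin{equation}\label{eq:levelk}
\nabla(a\mu^k)=\mu^k\nabla a+\one_{a>0}\,G^k,\qquad aG^k=\nabla(a^2\mu^k)-\mu^k\nabla(a^2).
\end{equation}
Finally,
$$
\int_{\Omega_T}\big(|\mu_n-T_k(\mu_n)|+|G_n-G_n^k|\big)\le\frac1k\int_{\Omega_T}|\mu_n|\,(|\mu_n|+|G_n|)\le\frac Ck .
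$$
By lower semicontinuity, $\mu^k-\mu$ and $G^k-\overline G$ tend to zero in $L^1(\Omega_T)$. They are bounded in $L^2(\Omega_T)$, so they also tend to zero weakly in that space. We conclude by letting $k\to\infty$ in \eqref{eq:levelk}.
\end{proof}

In case (i), the lemma applies to $a_n=\sqrt{\rho_n}$ along a further subsequence, by \eqref{eq:F1}, \ref{bC}, \eqref{c2} and \eqref{c4}. By \eqref{c3}, $G=\one_{a>0}\overline G$. Since $\rho\in L^2(0,T;H^2)$, identity \eqref{eq:closure2} holds, and it is exactly \eqref{eq:target}.

\subsection{Vanishing diffusion}
We now suppose that Assumption~\ref{ass} holds. The bound on $\nabla\sqrt{\rho_\eps}$ will not be used.

Fix $r>0$ such that $m\ge1/2$ on $\{|\eta|\le r\}$. Fix an even Schwartz function $\chi\geq0$ of mass one with $\supp\widehat\chi\subset\{|\eta|\le r\}$, for example the normalized square of a suitable band-limited function. Let $\chi_\eps=\eps^{-d}\chi(\cdot/\eps)$. Then $|\widehat{\rho_\eps\ast\chi_\eps}|\le2|\widehat{u_\eps}|$. By \ref{bB} and the Sobolev inequality,
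\begin{equation}\label{eq:Lp}
\rho_\eps\ast\chi_\eps\ \text{ is bounded in }L^\infty(0,T;L^2\cap L^p)\text{ for some }p>2.
\end{equation}
The next lemma is a version of Wiener's majorant argument, see \cite{Sha}.

\begin{lem}\label{lem:wiener}
There is $C>0$ such that, for all complex-valued $g\in L^1$, all $k\in\Z^d$ and all $\eps$,
$$
\int_{\eps\xi\in Q_k}|\widehat g(\xi)|^2\diff\xi\le C\,\big\||g|\ast\chi_\eps\big\|_2^2 .
$$
\end{lem}
\begin{proof}
Choose $r_1>0$ such that $\widehat\chi\ge1/2$ on $\{|\eta|\le r_1\}$. For any $\eta_0$, Plancherel's theorem gives
$$
\int_{|\eps\xi-\eta_0|\le r_1}|\widehat g|^2\diff\xi\le C\big\|g\ast(e^{i\eta_0\cdot x/\eps}\chi_\eps)\big\|_2^2\le C\big\||g|\ast\chi_\eps\big\|_2^2 .
$$
A fixed number of balls of radius $r_1$ cover $Q_k$.
\end{proof}

For $L>r$, let $A_\eps=\{\xi:r\le|\eps\xi|\le L\}$, and write $\|\cdot\|_{A_\eps}$ for the norm of $L^2((0,T)\times A_\eps)$. Lemma~\ref{lem:wiener}, \eqref{eq:Lp} and \ref{bB} give
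\begin{equation}\label{eq:annulus}
\|\widehat{\rho_\eps}\|_{A_\eps}\le C_L,\qquad\int_0^T\!\!\int_{|\eps\xi|\ge r/2}|\widehat{u_\eps}|^2\diff\xi\diff t\le C\eps^4 .
\end{equation}
The following lemma is the only step that requires the whole space.

\begin{lem}\label{lem:zeros}
For every $L>r$, we have $\|\nabla m(\eps\xi)\,\widehat{\rho_\eps}\|_{A_\eps}\to0$ as $\eps\to0$.
\end{lem}
\begin{proof}
Fix $s\in(0,1)$ and a coordinate $j$, and put $\xi'=\xi+se_j$. Below, $o(1)$ tends to zero with $\eps$, uniformly on $A_\eps$. We claim that on $A_\eps$
\begin{equation}\label{eq:pointwise}
|\p_jm(\eps\xi)\,\widehat{\rho_\eps}(\xi)|\le\frac{C}{\eps s}\big(|\widehat{u_\eps}(\xi)|+|\widehat{u_\eps}(\xi')|\big)+C|\widehat{\rho_\eps}(\xi')-\widehat{\rho_\eps}(\xi)|+o(1)\,|\widehat{\rho_\eps}(\xi)|.
\end{equation}
Note that $\nabla m$ is bounded, by \eqref{eq:ass}. If $|m(\eps\xi)|\ge\eps s$, then $|\widehat{\rho_\eps}(\xi)|\le|\widehat{u_\eps}(\xi)|/(\eps s)$, which proves the claim. Otherwise $|m(\eps\xi')|\le C\eps s$. Since $m\in C^1$,
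\begin{align*}
\eps s\,\big(\p_jm(\eps\xi)+o(1)\big)\,\widehat{\rho_\eps}(\xi)&=\big(m(\eps\xi')-m(\eps\xi)\big)\,\widehat{\rho_\eps}(\xi)\\
&=\widehat{u_\eps}(\xi')-\widehat{u_\eps}(\xi)-m(\eps\xi')\big(\widehat{\rho_\eps}(\xi')-\widehat{\rho_\eps}(\xi)\big),
\end{align*}
and \eqref{eq:pointwise} follows after division by $\eps s$.

The difference $\widehat{\rho_\eps}(\xi')-\widehat{\rho_\eps}(\xi)$ is the Fourier transform of $g=(e^{-isx_j}-1)\rho_\eps$, and $|g|\le\min(s|x|,2)\,\rho_\eps$. By \ref{bA} and \eqref{eq:Lp}, the function $|g|\ast\chi_\eps$ has $L^1$ norm at most $Cs$ and $L^p$ norm at most $C$. Its $L^2$ norm is therefore at most $Cs^\gamma$, for some $\gamma=\gamma(p)\in(0,1)$. Lemma~\ref{lem:wiener}, \eqref{eq:annulus} and \eqref{eq:pointwise} now give
$$
\|\p_jm(\eps\xi)\,\widehat{\rho_\eps}\|_{A_\eps}\le\frac{C\eps}{s}+C_Ls^\gamma+o(1).
$$
We let $\eps\to0$ and then $s\to0$.
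\end{proof}

\begin{proposition}\label{prop:comm}
For every $V\in\mathcal V$, the commutator $R_\eps=(\rho_\eps V)\ast\omega_\eps-Vu_\eps$ tends to zero in $L^2(0,T;H^1)$.
\end{proposition}
\begin{proof}
Let $\supp\widehat V\subset\{|h|\le\Lambda\}$. Constants may depend on $\Lambda$. We have
$$
\widehat{R_\eps}(\xi)=\frac{1}{(2\pi)^d}\int\widehat V(h)\,D_\eps(\xi-h,h)\diff h,\quad D_\eps(\xi,h):=\big(m(\eps\xi+\eps h)-m(\eps\xi)\big)\widehat{\rho_\eps}(\xi).
$$
By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\|R_\eps\|_{L^2(0,T;H^1)}\le C\int|\widehat V(h)|\,\big\|(1+|\xi|)D_\eps(\xi,h)\big\|_{L^2_{t,\xi}}\diff h .
\end{equation}
Let $\psi_*(\eta)=\sup_{|z|<\Lambda+1}\psi(\eta+z)$, so that $\|\psi_*\|_W<\infty$. By \eqref{eq:ass} and Gronwall's lemma along the segment from $\eta$ to $\eta+z$,
$$
|m(\eta+z)-m(\eta)|\le C|z|\Big(|m(\eta)|+\frac{\psi_*(\eta)}{1+|\eta|}\Big)\qquad\text{for }|z|\le\Lambda .
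$$
Since $\eps(1+|\xi|)\le1+|\eps\xi|$, it follows that for $|h|\le\Lambda$
\begin{equation}\label{eq:D}
(1+|\xi|)\,|D_\eps(\xi,h)|\le C\eps(1+|\xi|)\,|\widehat{u_\eps}(\xi)|+C\psi_*(\eps\xi)\,|\widehat{\rho_\eps}(\xi)| .
\end{equation}
We estimate the $L^2_{t,\xi}$ norm in \eqref{eq:mink} on three regions, uniformly in $|h|\le\Lambda$.

\step{The region $|\eps\xi|<r$.} Here $|\widehat{\rho_\eps}|\le2|\widehat{u_\eps}|$, so $|D_\eps|\le C\eps|\widehat{u_\eps}|$. By \ref{bB}, the contribution is $O(\eps)$.

\step{The region $A_\eps$.} Here $\eps(1+|\xi|)\le1+L$. As $m\in C^1$,
$$
(1+|\xi|)\,|D_\eps|\le C_L\big(|\nabla m(\eps\xi)|+o(1)\big)\,|\widehat{\rho_\eps}| .
$$
The contribution tends to zero by Lemma~\ref{lem:zeros} and \eqref{eq:annulus}.

\step{The region $|\eps\xi|>L$.} By \eqref{eq:D}, Lemma~\ref{lem:wiener} and \eqref{eq:Lp}, the contribution is at most
$$
C\eps+C\Big(\sum_{|k|\ge L-\sqrt d}\ \sup_{Q_k}\psi_*^2\Big)^{1/2}.
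$$
Letting $\eps\to0$ and then $L\to\infty$ finishes the proof.
\end{proof}

By Proposition~\ref{prop:comm} and \eqref{c2}, $\DIV((\rho_\eps V)\ast\omega_\eps)\to\DIV(\rho V)$ strongly in $L^2(\Omega_T)$. We multiply \eqref{eq:F2} by a bounded function of time and pass to the limit. This gives
$$
\int\sqrt\rho\,G\cdot V\diff x=\int\Delta\rho\,\DIV(\rho V)\diff x\qquad\text{for a.e. }t.
$$
As $\mathcal V$ is dense in the Schwartz space, \eqref{eq:target} follows in case (ii).

\subsection{Strong convergence}
We first show that the limit satisfies the entropy balance with equality. We use the inequality
\begin{equation}\label{eq:LV}
\int_{f>0}\frac{|\nabla f|^4}{f^2}\diff x\le C\|D^2f\|_2^2\qquad\text{for }0\le f\in H^2,
\end{equation}
see Lions and Villani \cite{LV}. For a mollified $f$ and $\delta>0$, integration by parts gives
$$
I:=\int\frac{|\nabla f|^4}{(f+\delta)^2}\diff x=\int\frac{\DIV(|\nabla f|^2\nabla f)}{f+\delta}\diff x\le CI^{1/2}\|D^2f\|_2,
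$$
and \eqref{eq:LV} follows by Fatou's lemma.

\begin{lem}\label{lem:entropy}
Let $(\rho,G)$ be a limit from Proposition~\ref{prop:bounds} with $m_\infty=1$. Suppose that \eqref{eq:target} holds for some $\mu\in L^2(\Omega_T)$. Then, for all $t\in[0,T]$,
$$
\Phi[\rho(t)]+\int_0^t\Big(4\nu\|\nabla\sqrt\rho\|_2^2-\int\mu\,\Delta\rho\diff x\Big)\diff s=\Phi[\rho^0].
$$
\end{lem}
\begin{proof}
Let $\zeta\in C_c^\infty(0,\infty)$, $0\le\zeta\le1$. Define $\beta$ by $\beta''(s)=\zeta(s)/s$ and $\beta(0)=\beta'(1)=0$. We mollify the equation $\p_t\rho=\nu\Delta\rho+\DIV(\sqrt\rho\,G)$ with $\chi_\sigma$, and test it with $\beta'(\rho\ast\chi_\sigma)$. By the Cauchy-Schwarz inequality,
$$
\beta''(\rho\ast\chi_\sigma)\,|(\sqrt\rho\,G)\ast\chi_\sigma|\le C\,(|G|^2\ast\chi_\sigma)^{1/2}.
$$
The right-hand side and $\nabla\rho\ast\chi_\sigma$ converge in $L^2(\Omega_T)$ as $\sigma\to0$. By generalized dominated convergence,
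\begin{equation}\label{eq:chain}
\int\big(\beta(\rho(t))-\beta(\rho^0)\big)\diff x=-\int_0^t\!\!\int\zeta(\rho)\Big(\nu\frac{|\nabla\rho|^2}{\rho}+\frac{G\cdot\nabla\rho}{\sqrt\rho}\Big)\diff x\diff s .
\end{equation}

By \eqref{eq:target}, $\rho\mu\in W^{1,1}$ for a.e.\ time. We apply the product rule to $q=\zeta(\rho)\mu=\beta''(\rho)\cdot\rho\mu\in L^2$ and use \eqref{eq:LV}:
$$
\nabla q=\zeta(\rho)\frac{G}{\sqrt\rho}+\mu\,\zeta'(\rho)\nabla\rho\in L^2+L^{4/3}.
$$
Take $\Theta\in C_c^\infty(\R)$ with $\Theta(s)=s$ near $\{0\}\cup\supp\zeta$. By \eqref{eq:LV} again, $\Theta(\rho)\in H^2\cap W^{1,4}$. Test functions are dense in this space, so $\int\nabla q\cdot\nabla\Theta(\rho)=-\int q\,\Delta\Theta(\rho)$. This reads
\begin{equation}\label{eq:ibp}
\int\zeta(\rho)\frac{G\cdot\nabla\rho}{\sqrt\rho}\diff x=-\int\zeta(\rho)\,\mu\,\Delta\rho\diff x-\int\mu\,\zeta'(\rho)|\nabla\rho|^2\diff x .
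\end{equation}

Now choose $\zeta_j(s)=\zeta_0(j^{-1}\log s)$, where $\zeta_0\in C_c^\infty(\R)$ is even, nonincreasing on $[0,\infty)$ and equal to $1$ near $0$. Then $\zeta_j\uparrow1$ on $(0,\infty)$ and $|s\zeta_j'(s)|\le C/j$. By \eqref{eq:LV}, the last term of \eqref{eq:ibp} is $O(1/j)$ in $L^1(0,T)$. Moreover $\beta_j(s)\to s\log s-s$ and $|\beta_j(s)|\le Cs(1+|\log s|)$. We insert \eqref{eq:ibp} into \eqref{eq:chain} and let $j\to\infty$. The claim follows, since mass is conserved and $\Delta\rho=0$ a.e.\ on $\{\rho=0\}$.
\end{proof}

Suppose that $\Phi[\rho_\eps^0]\to\Phi[\rho^0]$, and let $t_\eps\to t$. The entropy is lower semicontinuous under weak $L^1$ convergence with bounded second moments. Hence each of the three terms on the left of \eqref{eq:entropy}, taken at time $t_\eps$, has a lower limit at least equal to the corresponding term for $\rho$ at time $t$. By Lemma~\ref{lem:entropy} with $\mu=-\Delta\rho$, the terms for $\rho$ add up to $\Phi[\rho^0]$. So each of the three terms converges.

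Taking $t_\eps=T$, we obtain $\Delta u_\eps\to\Delta\rho$ strongly in $L^2(\Omega_T)$. With \eqref{c2}, this is the second part of \eqref{eq:strong}. For the first part we use strict convexity, as in \cite{Vis}:
$$
\int\frac{|\rho_\eps(t_\eps)-\rho(t)|^2}{4(\rho_\eps(t_\eps)+\rho(t))}\diff x\le\Phi[\rho_\eps(t_\eps)]+\Phi[\rho(t)]-2\,\Phi\Big[\frac{\rho_\eps(t_\eps)+\rho(t)}{2}\Big].
$$
The right-hand side tends to zero, because $\Phi[\rho_\eps(t_\eps)]\to\Phi[\rho(t)]$ and $\Phi$ is lower semicontinuous. By the Cauchy-Schwarz inequality, $\rho_\eps(t_\eps)\to\rho(t)$ in $L^1$. Since this holds whenever $t_\eps\to t$, the limit is continuous in $L^1$ and the convergence is uniform on $[0,T]$.

\subsection{Existence of solutions}\label{sect:existence}
Fix $\eps$, and set
$$
m_n(\xi)=m(\eps\xi)\,(1+|\xi|^2/n^2)^{-d-2}.
$$
These are symbols of $H^3$ kernels, so they have classical solutions $\rho_n$ with diffusion coefficient $\nu_\eps$ and initial condition $\rho^0_\eps$. As $|m_n|\le|m(\eps\,\cdot)|$, Proposition~\ref{prop:bounds} applies with $m_\infty=m(\eps\,\cdot)$. The limit satisfies \eqref{eq:cont} and, by lower semicontinuity, \eqref{eq:energy}--\eqref{eq:entropy}. If $\nu_\eps>0$, then \eqref{eq:F1} follows from \eqref{eq:closure1}.

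If Assumption~\ref{ass} holds, then $m_n$ satisfies \eqref{eq:ass} with $\psi(\eps\,\cdot)$ in place of $\psi$, and with a constant independent of $n$. We use \eqref{eq:D} at scale one for the symbol $m_n$, together with \ref{bB} and $|\widehat{\rho_n}|\le C$. As in \eqref{eq:mink}, this shows that the $L^2_{t,\xi}$ norm of $(1+|\xi|)\,m_n\widehat{\rho_nV}$ over $\{|\xi|>L\}$ tends to zero as $L\to\infty$, uniformly in $n$. Furthermore, $m_n\widehat{\rho_nV}$ converges pointwise and boundedly. Hence its inverse Fourier transform converges to $(\rho V)\ast\omega_\eps$ in $L^2(0,T;H^1)$, and \eqref{eq:F2} passes to the limit. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Extension to systems}\label{sect:system}

Let $(K^{ij})$ be a symmetric positive definite $N\times N$ matrix, and let $\omega^1,\dots,\omega^N$ be kernels. The systems of \cite{EPS}, which are modelled on \cite{DHPP}, correspond to $\nu_\eps=1$ in
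\begin{equation}\label{eq:system}
\p_t\rho_\eps^i-\nu_\eps\Delta\rho_\eps^i+\DIV\Big(\rho_\eps^i\,\nabla\Delta\sum_{j=1}^NK^{ij}\rho_\eps^j\ast\omega_\eps^j\ast\omega_\eps^i\Big)=0,\qquad i=1,\dots,N.
\end{equation}
Put $u^i=\rho^i\ast\omega^i_\eps$, $w^i=\sum_jK^{ij}\Delta u^j$ and $\mu^i=-w^i\ast\omega_\eps^i$. Definition~\ref{def:sol} is adapted as follows. We impose \eqref{eq:cont}, \eqref{eq:F1} and \eqref{eq:F2} on each species, with $w^i$ in place of $\Delta u$ in \eqref{eq:F2}. In \eqref{eq:energy}--\eqref{eq:entropy}, we replace $\|\nabla u\|_2^2$ and $\|\Delta u\|_2^2$ by
\begin{equation}\label{eq:forms}
\sum_{i,j}K^{ij}\int\nabla u^i\cdot\nabla u^j\diff x\qquad\text{and}\qquad\sum_{i,j}K^{ij}\int\Delta u^i\,\Delta u^j\diff x,
\end{equation}
and we sum the other terms over $i$.

\begin{thm}\label{thm:system}
Suppose that each $\rho_\eps^{0,i}$ satisfies \eqref{eq:data} with the kernel $\omega^i$. Suppose that $\nu_\eps,\nu>0$, or that every $\omega^i$ satisfies Assumption~\ref{ass}. Then the conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:system} on $\R^d$, with the entropy $\sum_i\Phi[\rho^i]$ and the limit system
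$$
\p_t\rho^i-\nu\Delta\rho^i+\DIV\Big(\rho^i\,\nabla\Delta\sum_{j=1}^NK^{ij}\rho^j\Big)=0 .
$$
\end{thm}
\begin{proof}
The forms \eqref{eq:forms} are equivalent to $\sum_i\|\nabla u^i\|_2^2$ and $\sum_i\|\Delta u^i\|_2^2$. So Proposition~\ref{prop:bounds} holds for each species, and $\mu^i_\eps\weak\mu^i=-\sum_jK^{ij}\Delta\rho^j$. Lemma~\ref{lem:closure} and Proposition~\ref{prop:comm} involve one species at a time and use only these bounds. They yield \eqref{eq:target} for each $i$. Lemma~\ref{lem:entropy}, summed over $i$, gives the entropy equality, and \eqref{eq:strong} follows as before. The existence proof is unchanged; the regularized initial energies converge by dominated convergence.
\end{proof}

\appendix
\section{The periodic problem: proof of Theorem \ref{thm:torus}}\label{app:torus}

\subsection*{Proof of (a)}
On $\T^d$, integrals in frequency become sums over $\Z^d$, the space $\mathcal V$ consists of trigonometric polynomials, and moments are not needed. With these changes, Sections~\ref{sect:estimates} and \ref{sect:proof} remain valid, except for the proof of Lemma~\ref{lem:zeros}. We prove that lemma under each of the two additional hypotheses.

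Suppose that $\nabla m=0$ on $\{m=0\}$. By compactness, $|\nabla m|\le\delta+C_{\delta,L}|m|$ on $\{|\eta|\le L\}$ for every $\delta>0$. The lemma then follows from \eqref{eq:annulus}.

Suppose that $\nu_\eps/\eps^2\to\infty$, and let $g_j=\rho_\eps(\cdot+\eps e_j/L)-\rho_\eps$. By \ref{bA} and \ref{bC},
$$
\|g_j\|_{L^2(0,T;L^1)}\le C_L\,\eps/\sqrt{\nu_\eps}\to0 .
$$
Interpolation with \eqref{eq:Lp} shows that $|g_j|\ast\chi_\eps\to0$ in $L^2(\Omega_T)$. On $A_\eps$ we have $\sum_j|e^{i\eps\xi_j/L}-1|\ge c_L>0$, so $|\widehat{\rho_\eps}|\le C_L\sum_j|\widehat{g_j}|$. Lemma~\ref{lem:wiener} gives $\|\widehat{\rho_\eps}\|_{A_\eps}\to0$, which is enough. \qed

\subsection*{Proof of (b)}
Let $\eps=1/N$ and $\nu_\eps\le\kappa/N^2$. We may assume that $N\ge2$ and $N^2\geq\kappa$. Take
$$
\omega=e^{-|x|}\diff x-\delta_0,\qquad m(\eta)=\frac{1-\eta^2}{1+\eta^2},\qquad\rho_\eps^0=1+\frac12\cos Nx+\alpha\cos x,
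$$
where $\alpha>0$ is a small absolute constant. Assumption~\ref{ass} holds because $|m'(\eta)|\le C(1+|\eta|)^{-3}$. Since $m(1)=0$, condition \eqref{eq:data} holds with $\rho^0=1+\alpha\cos x$, and
\begin{equation}\label{eq:E0}
\|\p_xu_\eps(0)\|_2^2\le\|\p_x\rho^0\|_2^2=\pi\alpha^2 .
\end{equation}
Let $\rho_\eps$ be the solution constructed in Section~\ref{sect:existence}. It is even, because the regularized solutions are unique. We write
$$
\rho_\eps(t,x)=1+B_\eps(t)\cos Nx+z_\eps(t,x),
$$
where $z_\eps$ has no Fourier modes $0,\pm N$. The amplitude $B_\eps$ is continuous, and $B_\eps(0)=1/2$.

\step{The oscillation persists.} For $k\geq1$,
$$
|k\,m(k/N)|\ge\frac{k\,|N-k|}{N+k}\ge\frac13\min(k,|N-k|).
$$
Hence $\sum_{k\neq0,\pm N}|k\,m(k/N)|^{-2}\le C$, and $|k\,m(k/N)|\ge1/3$ for $k\ne0,\pm N$. With \eqref{eq:energy} and \eqref{eq:E0}, this gives
\begin{equation}\label{eq:z}
\|z_\eps\|_\infty\le C\|\p_xu_\eps\|_2\le C\alpha,\qquad\|\p_xz_\eps\|_2\le3\|\p_x^2u_\eps\|_2\le9\|\p_x\mu_\eps\|_2 .
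\end{equation}
Let $[0,t_\eps]\subset[0,T]$ be the largest initial interval on which $1/4\le B_\eps\le3/4$. For small $\alpha$ we have $1/8\le\rho_\eps\le2$ there. For fixed $N$, $\rho_\eps\in L^2(0,T;H^2)$, since $|m(\eta)|\to1$ at infinity. So \eqref{eq:F2} says that $\sqrt{\rho_\eps}\,G_\eps=\p_x(\rho_\eps\mu_\eps)-\mu_\eps\p_x\rho_\eps$. On $(0,t_\eps)$ it follows that $G_\eps=-\sqrt{\rho_\eps}\,v_\eps$, where $v_\eps=-\p_x\mu_\eps$. By \eqref{eq:energy},
\begin{equation}\label{eq:v}
\int_0^{t_\eps}\|v_\eps\|_2^2\diff t\le C\alpha^2 .
\end{equation}
On this interval $\p_t\rho_\eps\in L^2_tH^{-1}_x$ and $\log\rho_\eps\in L^2_tH^1_x$. By the chain rule, \eqref{eq:entropy} is an equality there. Using \eqref{eq:z} and \eqref{eq:v}, we obtain
$$
|\Phi[\rho_\eps(t)]-\Phi[\rho_\eps^0]|\le C(\kappa t+\alpha^2)\qquad\text{for }t\le t_\eps .
$$
The function $H(B)=\Phi[1+B\cos Nx]$ does not depend on $N$. It is even and strictly convex, hence strictly increasing on $[0,1)$. By \eqref{eq:z}, $|\Phi[\rho_\eps(t)]-H(B_\eps(t))|\le C\alpha$. Therefore
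$$
|H(B_\eps(t))-H(1/2)|\le C(\kappa t+\alpha)\qquad\text{for }t\le t_\eps .
$$
Fix $\alpha$ small, and then $\tau\in(0,T]$ with $\kappa\tau$ small. Then $B_\eps$ cannot reach $1/4$ or $3/4$ before time $\tau$. Thus $t_\eps\ge\tau$ for all $\eps$.

\step{The limit is not a solution.} From now on we work on $(0,\tau)\times\T$. Suppose that a limit point $\rho$ is a weak solution of \eqref{eq:local}, in which $\nu=0$. Along a subsequence, \eqref{c2} and \eqref{eq:v} give $v_\eps\weak v=\p_x^3\rho$ in $L^2$. So $\rho\in L^2(0,\tau;H^3)$ and $\p_t\rho+\p_x(\rho v)=0$. Testing with $-\p_x^2\rho$ yields
\begin{equation}\label{eq:Eeq}
\frac12\|\p_x\rho(\tau)\|_2^2+\int_0^\tau\!\!\int\rho v^2=\frac12\|\p_x\rho^0\|_2^2 .
\end{equation}
Let $J$ be a weak $L^2$ limit of $\rho_\eps v_\eps$. Then $\p_x(J-\rho v)=0$, and $J-\rho v$ is odd in $x$. Hence $J=\rho v$. By \eqref{eq:energy}, \eqref{eq:E0}, \eqref{eq:Eeq} and lower semicontinuity, $\limsup\iint\rho_\eps v_\eps^2\le\iint\rho v^2$. Also $\rho_\eps\weak\rho$ weakly-$*$ in $L^\infty$. Expanding the square, we find $\iint\rho_\eps|v_\eps-v|^2\to0$. Thus $v_\eps\to v$ strongly in $L^2$.

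We now test \eqref{eq:cont} with $N^{-1}\varphi\sin Nx$, where $\varphi\in C_c^\infty((0,\tau)\times\T)$. As $\nu_\eps N\to0$, we get
$$
\int_0^\tau\!\!\int\rho_\eps\cos(Nx)\,v_\eps\,\varphi\diff x\diff t\to0 .
$$
By \eqref{eq:z} and \eqref{eq:v}, $z_\eps$ is bounded in $L^2(0,\tau;H^1)$. Therefore $\rho_\eps\cos Nx\weak B/2$ weakly-$*$ in $L^\infty$, where $B\ge1/4$ is the weak-$*$ limit of a subsequence of $B_\eps$. It follows that $Bv=0$, so $v=0$. Then $\p_t\rho=0$ and $\p_x^3\rho=0$, which contradicts $\rho(0)=1+\alpha\cos x$. \qed

\end{document}
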